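\documentclass[11pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{{\rm d}}

\begin{document}
\title{A short proof of the heat kernel formula and estimates\\
for a dynamical boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishige, Katayama, and Kawakami found the fundamental solution to the heat
equation in a half-space with a dynamical boundary condition, and bounded it
from above and below in four regions of space-time. We give short proofs of
both results. After one change of variables, a single scaling argument
estimates the kernel from both sides in all regions at once. The same argument
yields a stronger estimate, in which the upper and lower bounds agree up to a
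constant.
\end{abstract}

\section{Introduction}

Let $N\ge1$ and $\Omega:=\R^{N-1}\times(0,\infty)$. We study the fundamental
solution to the problem
\begin{equation}
\tag{H}\label{eq:H}
\left\{
\begin{array}{ll}
\partial_tu-\Delta u=0 & \mbox{in}\quad\Omega\times(0,\infty),\vspace{3pt}\\
\partial_tu+\partial_\nu u=0 & \mbox{on}\quad\partial\Omega\times(0,\infty),
\end{array}
\right.
\end{equation}
where $\partial_\nu=-\partial_{x_N}$ and the initial values in $\Omega$ and on
$\partial\Omega$ are prescribed separately.

Fila, Ishige, and Kawakami \cite{FIK} constructed bounded solutions to
problem~\eqref{eq:H} by a fixed point argument. Ishige, Katayama, and Kawakami
\cite{IKK1} then found the fundamental solution and estimated it pointwise.
From these two results they derived sharp decay rates and the Fujita exponent
of an associated semilinear problem. In \cite{IKK2} they extended their method
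to allow diffusion along the boundary, referring to \cite{IKK1} for the kernel
estimates in the present case. Problem~\eqref{eq:H} also describes sticky
Brownian motion. See \cite{GV} for its transition kernel on a half-line, and
\cite{CMN} for a probabilistic derivation in a half-space with boundary
diffusion.

The purpose of this paper is to simplify the proofs of the two main theorems
of \cite{IKK1}. We use only calculus and the basic properties of the Gauss
kernel.
\medskip

We fix some notation. Write $x=(x',x_N)$, $x^*:=(x',-x_N)$,
$e_N:=(0,\dots,0,1)$, and
$D:=\overline\Omega\times\overline\Omega\times(0,\infty)$.
Let $\sigma$ be the surface measure on $\partial\Omega$, which is the unit mass
at $0$ if $N=1$, and let $\dee\mu:=\dee x+\dee\sigma$ on $\overline\Omega$.
Put
\[
\Gamma_d(x,t):=(4\pi t)^{-\frac d2}e^{-\frac{|x|^2}{4t}}\quad(x\in\R^d),
\qquad
P_N(x,t):=c_N\frac{x_N+t}{|x+te_N|^N}\quad(x\in\overline\Omega)
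\]
for $t>0$, where $c_N$ is the normalizing constant of the Poisson kernel. In
particular, $\Gamma_0=1$ and $P_1=1$. For $(x,y,t)\in D$, define
\begin{align}
G_0(x,y,t)&:=\Gamma_N(x-y,t)-\Gamma_N(x-y^*,t),\nonumber\\
H(x,y,t)&:=-2\int_0^t(\partial_{x_N}\Gamma_N)(x-y^*+\tau e_N,t-\tau)\,\dee\tau,
\label{eq:1.1}
\end{align}
and set
\[
w:=x-y^*,\qquad a:=w_N=x_N+y_N,\qquad b:=\frac{|w|^2}{t}.
\]
We write $f\asymp g$ if $C^{-1}g\le f\le Cg$ with a constant $C>0$ depending
only on $N$.
\medskip

The first two theorems are \cite[Theorems~1.1 and 1.2]{IKK1}.

\begin{theorem}
\label{Theorem:1.1}
The function $G:=G_0+H$ has the following properties.
\begin{itemize}
\item[{\rm(1)}] It is the fundamental solution to problem~\eqref{eq:H} in the
following sense.
\begin{itemize}
\item[{\rm(a)}] For each $y\in\overline\Omega$, the function $G(\cdot,y,\cdot)$
is smooth on $\overline\Omega\times(0,\infty)$ and satisfies \eqref{eq:H}.
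\item[{\rm(b)}] If $y\in\Omega$ and $\zeta$ is bounded and continuous in
$\Omega$, then
\[
\lim_{t\to+0}\int_\Omega G(x,y,t)\zeta(x)\,\dee x=\zeta(y).
\]
\item[{\rm(c)}] If $y\in\partial\Omega$ and $\eta$ is bounded and continuous on
$\partial\Omega$, then
\[
\lim_{t\to+0}\int_{\partial\Omega}G(x,y,t)\eta(x)\,\dee\sigma(x)=\eta(y).
\]
\end{itemize}
\item[{\rm(2)}] It is symmetric in $x$ and $y$.
\item[{\rm(3)}] $\int_{\overline\Omega}G(x,y,t)\,\dee\mu(x)=1$ for all
$y\in\overline\Omega$ and $t>0$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{Theorem:1.2}
Divide $D$ into the four sets
\begin{align*}
D_1&:=\{b<2(N+2),\ t<4(N+2)\}, & D_3&:=\{b\ge2(N+2),\ a+t<1\},\\
D_2&:=\{b<2(N+2),\ t\ge4(N+2)\}, & D_4&:=\{b\ge2(N+2),\ a+t\ge1\}.
\end{align*}
Then, for some $C=C(N)>0$,
\begin{align*}
C^{-1}P_N(w,t)&\le H(x,y,t)\le CP_N(w,t)
&&\mbox{in }D_1,\\
C^{-1}\Gamma_N(w,t/2)&\le H(x,y,t)\le C\Gamma_N(w,t)
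&&\mbox{in }D_2\cup D_4,\\
C^{-1}(a+t)\Gamma_N(w,t/2)&\le H(x,y,t)\le C(a+t)\Gamma_N(w,t)
&&\mbox{in }D_3.
\end{align*}
\end{theorem}

Outside $D_1$, these upper and lower bounds have different Gaussian factors.
Our proof also closes this gap.

\begin{theorem}
\label{Theorem:1.3}
Let $\Lambda:=b+2a+\min\{t,\sqrt t\}$. Then, throughout $D$,
\[
H(x,y,t)\asymp\Lambda^{-\frac N2}(1+\Lambda)^{\frac N2-1}
\left(a+\frac{t}{1+\Lambda}\right)\Gamma_N(w,t).
\]
\end{theorem}

The main simplification concerns Theorem~\ref{Theorem:1.2}. In \cite{IKK1} the
integral \eqref{eq:1.1} is estimated separately in $D_1$, in $D_2$, and in
$D_3\cup D_4$, and separately from above and below. The upper bounds outside
$D_1$ require a study of the monotonicity of $\partial_{x_N}\Gamma_N$ in time.
Here the integral is estimated only once (Lemma~\ref{Lemma:2.1}), and the
regions enter afterwards through algebraic inequalities. The two devices
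involved are classical. The substitution $v=\tau/(t-\tau)$ is Doob's time change
for the Brownian bridge \cite{Doob}, and rescaling at the point where the
exponent becomes of order one is familiar from Laplace's method.

For Theorem~\ref{Theorem:1.1}, we use that \eqref{eq:1.1} is an integral along
a characteristic of the boundary operator, like Bryan's line of images for the
Robin condition \cite{Bryan}. Our proofs of (1)-(a) and (3) are condensed forms
of the computations in \cite{IKK1}. We obtain (1)-(b) and (1)-(c) directly from
the corresponding property of the Gauss kernel, so the tail estimates for $G$
used in \cite{IKK1} are not needed.
\medskip

Section~2 contains the proofs of Theorems~\ref{Theorem:1.1} and
\ref{Theorem:1.2}. Section~3, on which they do not depend, contains the proof
of Theorem~\ref{Theorem:1.3}.

\section{Proof of Theorems~\ref{Theorem:1.1} and \ref{Theorem:1.2}}

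Set $K:=-2\partial_{x_N}\Gamma_N$ and $k(r,s):=-2\partial_r\Gamma_1(r,s)$. Then
\begin{equation}
\label{eq:2.1}
K(z,s)=\frac{z_N}{s}\Gamma_N(z,s)=\Gamma_{N-1}(z',s)k(z_N,s)\ge0,
\qquad z\in\overline\Omega,\ s>0.
\end{equation}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.1}.}
By \eqref{eq:2.1}, $H$ depends on $x$ and $y$ only through $|x'-y'|$ and
$x_N+y_N$. Since $G_0$ is symmetric, assertion~(2) follows.

Extended by zero for $s\le0$, the function $K$ is a smooth solution to the heat
equation in $\R^{N+1}\setminus\{0\}$, and
\[
H(x,y,t)=\int_0^\infty K(w+\tau e_N,t-\tau)\,\dee\tau.
\]
The ray of integration misses the origin because $w_N+t>0$, and the integrand
vanishes for $\tau\ge t$. Thus we may differentiate under the integral sign.
It follows that $H$ is smooth, solves the heat equation, and satisfies
\[
(\partial_t-\partial_{x_N})H
=-\int_0^\infty\frac{\dee}{\dee\tau}K(w+\tau e_N,t-\tau)\,\dee\tau=K(w,t).
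\]
For $x\in\partial\Omega$ we have $G_0=0$ and $\partial_{x_N}G_0=K(w,t)$, so
$(\partial_t-\partial_{x_N})G=0$ there. This proves (1)-(a).

Let $E(r,s):=2\int_r^\infty\Gamma_1(\xi,s)\,\dee\xi$, and put $r=y_N+\tau$ and
$s=t-\tau$. By \eqref{eq:2.1}, the integrals of $K(w+\tau e_N,s)$ with respect
to $x$ over $\Omega$ and over $\partial\Omega$ are
$2\Gamma_1(r,s)=-\partial_rE$ and $k(r,s)=\partial_sE$, respectively. Since
$E(y_N+t,+0)=0$, Tonelli's theorem gives
\begin{equation}
\label{eq:2.2}
\int_{\overline\Omega}H\,\dee\mu(x)
=-\int_0^t\frac{\dee}{\dee\tau}E(y_N+\tau,t-\tau)\,\dee\tau=E(y_N,t).
\end{equation}
As $\int_{\overline\Omega}G_0\,\dee\mu(x)
=\int_{-y_N}^{y_N}\Gamma_1(\xi,t)\,\dee\xi=1-E(y_N,t)$, we obtain (3).

Let $y\in\Omega$, and extend $\zeta$ by zero to $\R^N$. As $t\to+0$, we have
$\int_\Omega G_0\zeta\,\dee x\to\zeta(y)-\zeta(y^*)=\zeta(y)$, while the mass
\eqref{eq:2.2} of $H\ge0$ tends to $0$. This proves (1)-(b).

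Finally, let $y\in\partial\Omega$. Then $G=H$, and by \eqref{eq:2.1},
\[
\int_{\partial\Omega}G\eta\,\dee\sigma(x)
=\int_0^tk(\tau,t-\tau)\,[\Gamma_{N-1}(\cdot,t-\tau)*\eta](y')\,\dee\tau.
\]
As $t\to+0$, the convolution tends to $\eta(y)$ uniformly for $\tau\in(0,t)$.
By \eqref{eq:2.2}, the nonnegative weight $k(\tau,t-\tau)$ has integral
$1-2\int_0^t\Gamma_1(\tau,t-\tau)\,\dee\tau=1-O(\sqrt t)$. This proves (1)-(c).
$\Box$
\medskip

We turn to the estimates. Fix $(x,y,t)\in D$, and for $v>0$ set
\[
\tau(v):=\frac{tv}{1+v},\qquad \psi(v):=v\,(b+2a+\tau(v)).
\]
Since $\psi$ increases strictly from $0$ to $\infty$, there is a unique $v_0>0$
with $\psi(v_0)=1$. Put
\[
q:=v_0\,(a+\tau(v_0)).
\]

\begin{lemma}
\label{Lemma:2.1}
Throughout $D$, we have
$H(x,y,t)\asymp(1+v_0)^{\frac N2-1}\,q\,\Gamma_N(w,t)$.
\end{lemma}
{\bf Proof.}
Substitute $\tau=\tau(v)$ in \eqref{eq:1.1}. Then
\[
t-\tau=\frac t{1+v},\qquad
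\frac{\dee\tau}{t-\tau}=\frac{\dee v}{1+v},\qquad
\frac{|w+\tau e_N|^2}{t-\tau}
=\frac{1+v}{t}\,(|w|^2+2a\tau+\tau^2)=b+\psi(v),
\]
and \eqref{eq:2.1} gives
\begin{equation}
\label{eq:2.3}
H(x,y,t)=\Gamma_N(w,t)\int_0^\infty(1+v)^{\frac N2-1}(a+\tau(v))\,
e^{-\frac{\psi(v)}4}\,\dee v.
\end{equation}
The three functions $g_1:=1+v$, $g_2:=a+\tau(v)$, and $g_3:=b+2a+\tau(v)$ are
positive and increasing, and each $g_j(v)/v$ is decreasing. Hence
\[
\theta_j(u):=\frac{g_j(uv_0)}{g_j(v_0)}
\quad\mbox{lies between $1$ and $u$ for all $u>0$.}
\]
Since $\psi(uv_0)=u\theta_3(u)$, the substitution $v=uv_0$ turns the integral
in \eqref{eq:2.3} into
\[
(1+v_0)^{\frac N2-1}\,q\int_0^\infty\theta_1^{\frac N2-1}\,\theta_2\,
e^{-\frac{u\theta_3}4}\,\dee u.
\]
The last integrand is at most $u^{-1/2}$ for $u<1$, and it lies between
$u^{-1/2}e^{-u^2/4}$ and $u^Ne^{-u/4}$ for $u>1$. Its integral is therefore
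$\asymp1$.
$\Box$
\medskip

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.2}.}
Let $\rho:=|w+te_N|^2/t=b+2a+t$. Since
$\rho v^2/(1+v)\le\psi(v)\le\rho v$, we have
\begin{equation}
\label{eq:2.4}
1\le\rho v_0\le1+v_0^{-1}.
\end{equation}

\noindent
\underline{Step 1.}
In $D_1$ we have $\rho\le2b+2t<12(N+2)$, so $v_0>1/(12(N+2))$ by
\eqref{eq:2.4}. Consequently $1+v_0\asymp v_0\asymp\rho^{-1}$ and
$\tau(v_0)\asymp t$. Moreover $\Gamma_N(w,t)\asymp t^{-N/2}$, since $b$ is
bounded. Lemma~\ref{Lemma:2.1} now gives
\[
H(x,y,t)\asymp(a+t)(\rho t)^{-\frac N2}=c_N^{-1}P_N(w,t).
\]

\noindent
\underline{Step 2.}
Outside $D_1$ we have $\rho\ge b+t>2$, so $v_0\le1$ by \eqref{eq:2.4}. Thus
$H\asymp q\,\Gamma_N(w,t)$ by Lemma~\ref{Lemma:2.1}. Let $m:=\min\{1,a+t\}$,
which equals $a+t$ in $D_3$ and $1$ in $D_2\cup D_4$. From $q\le\psi(v_0)=1$
and $tv_0/2\le\tau(v_0)\le t$ we obtain
\[
\tfrac12mv_0^2\le q\le m.
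\]
Hence $v_0\le2\sqrt{q/m}$ and $q\le\sqrt{q/m}$, and so
$1=\psi(v_0)\le bv_0+2q\le2(1+b)\sqrt{q/m}$. We conclude that
\begin{equation}
\label{eq:2.5}
\frac{C^{-1}m}{(1+b)^2}\,\Gamma_N(w,t)\le H(x,y,t)\le Cm\,\Gamma_N(w,t)
\quad\mbox{in }D\setminus D_1.
\end{equation}
Since $\Gamma_N(w,t/2)=2^{N/2}e^{-b/4}\Gamma_N(w,t)\le C(1+b)^{-2}\Gamma_N(w,t)$,
the theorem follows.
$\Box$

\section{Proof of Theorem~\ref{Theorem:1.3}}

It remains to find the size of $v_0$.
\medskip

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.3}.}
Let $\kappa:=\min\{t,\sqrt t\}$ and $\lambda:=\kappa/\Lambda\in(0,1]$. Then
\[
\psi(\Lambda^{-1})=1-\lambda+\frac{t}{\Lambda(1+\Lambda)}.
\]
Since $t\le\kappa(1+\kappa)\le2t$ and $\lambda\le(1+\kappa)/(1+\Lambda)\le1$,
the last term lies between $\lambda^2/2$ and $\lambda$. Thus
$1/2\le\psi(\Lambda^{-1})\le1$. As $\psi(2v)\ge2\psi(v)$, we get
$\Lambda^{-1}\le v_0\le2\Lambda^{-1}$. Replacing $v_0$ by $\Lambda^{-1}$
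therefore changes each of $v_0$, $1+v_0$, and $a+\tau(v_0)$ by a factor of at
most $2$, and the theorem follows from Lemma~\ref{Lemma:2.1}.
$\Box$

\begin{remark}
{\rm
Let $N\ge2$ and $x,y\in\partial\Omega$. Theorem~\ref{Theorem:1.3} gives
\[
H(x,y,1)\asymp(1+|x-y|^2)^{-2}\,\Gamma_N(x-y,1).
\]
So the power of $1+b$ in \eqref{eq:2.5} is optimal, and in this case neither
bound in Theorem~\ref{Theorem:1.2} has the exact order as $|x-y|\to\infty$.
}
\end{remark}

\end{document}
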